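\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[colorlinks=true]{hyperref}
\usepackage[a4paper,margin=1.9cm,top=2.5cm,bottom=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\x}{\bar{x}}
\newcommand{\z}{\bar{z}}
\newcommand{\X}{\bar{X}}
\newcommand{\half}{{1/2}}
\newcommand{\soo}{\mathit{so}^{\mathrm{odd}}}
\newcommand{\oev}{o^{\mathrm{even}}}

\title[A short proof of the factorization theorems for characters]
{A short proof of the Ayyer--Behrend factorization theorems for classical group characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ayyer and Behrend found four identities which factorize a Schur polynomial, or a sum of two Schur polynomials, into an odd and an even orthogonal character when the variables are closed under taking reciprocals. We show that all four are instances of one formula for the product of an arbitrary odd orthogonal character and an arbitrary even orthogonal character. This formula is proved by subtracting some rows of a matrix from others, and in each of the four instances at most two of its terms are nonzero. We also use it to obtain a family of factorizations which interpolates between the two identities with an odd number of variables.
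\end{abstract}

\maketitle

\section{Introduction}
The number of plane partitions in a $(2m)\times n\times n$ box is the number of symmetric ones multiplied by the number of transpose complementary ones. Relations of a similar kind hold among numbers of alternating sign matrices. Ayyer and Behrend~\cite{AB} traced many of these relations to four factorization identities for Schur polynomials in the variables $x_1^{\pm1},\ldots,x_n^{\pm1}$, possibly together with~$1$. These identities are the main results of their paper, and are reproduced below as Theorems~\ref{thm1}--\ref{thm3}.

Our purpose is to prove the four identities, in full generality, by one short calculation. The idea is to start from the product rather than from the Schur polynomial, and to forget that the two factors are related. Theorem~\ref{thm4} writes the product of \emph{any} odd orthogonal character and \emph{any} even orthogonal character as a sum of bialternants, one for each choice of signs of certain exponents. The special shapes in Theorems~\ref{thm1}--\ref{thm3} play no part in this calculation. They matter only afterwards, when they cause all but one or two of the determinants in the sum to have a repeated column.

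The factorizations have the following history. Rectangular cases were stated by Okada~\cite{Oka} and proved by Ciucu and Krattenthaler~\cite{CK}, using Laplace expansion and auxiliary identities established by induction. Double-staircase cases were stated by Behrend, Fischer and Konvalinka~\cite{BFK}, and by Ayyer, Behrend and Fischer~\cite{ABF}. After the general results appeared, Ayyer and Fischer~\cite{AF} proved Theorem~\ref{thm1} bijectively and extended it to skew shapes. Albion~\cite[Sec.~6.3]{Alb} lifted such factorizations to universal characters, by row and column operations on block determinants of Jacobi--Trudi type. For related specializations involving roots of unity, see Ayyer and Kumari~\cite{AK} and Mar\'{\i}n~\cite{Mar}.

The argument closest to ours is the original one~\cite[Sec.~4]{AB}. It consists of three separate computations, each with its own block determinant identity and its own reordering sign, and the details for the fourth factorization are omitted. We owe to that argument the use of block triangular form, which is the classical way of factorizing a centrosymmetric determinant, and the use of linearity in a column, which occurs there in the proof of Theorem~\ref{thm2}. What we add is the observation that, once linearity has been applied to all of the first block of columns, a single row subtraction suffices, with no assumption on the exponents. For Theorem~\ref{thm1} alone, this saves only the column operations and the signs. The main gain is that Theorems~\ref{thm2} and~\ref{thm3} then need no determinant evaluation of their own.

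Section~\ref{characters} contains the definitions. The theorems are stated in Section~\ref{results} and proved in Section~\ref{proofs}, and Section~\ref{applications} gives a further family of factorizations. We use nothing beyond the definitions and basic properties of determinants.

\section{Classical group characters}\label{characters}
A weakly decreasing tuple is called a \emph{partition} if its entries lie in $\{0,1,2,\ldots\}$, and a \emph{half-partition} if they lie in $\{\frac12,\frac32,\ldots\}$. Fix $n\ge1$ and indeterminates $x_1,\ldots,x_n$, and let $x_{n+1}=1$. We write $\z=z^{-1}$, and take $\x_i^{\,e}=x_i^{-e}$ and $1^e=1$ for all $e\in\frac12\mathbb{Z}$. Throughout,
\[p\in\{n,n+1\},\qquad N=n+p,\]
and we use the abbreviations
\[y_i=x_i+\x_i,\qquad V_p=\prod_{1\le i<j\le p}(y_i-y_j),\qquad P=\prod_{i=1}^n\bigl(x_i^\half+\x_i^\half\bigr).\]

The characters are normalized as in~\cite{AB}. For their meaning in representation theory, see Fulton and Harris~\cite[Ch.~24]{FH}. The \emph{Schur polynomial} of a partition $\kappa=(\kappa_1,\ldots,\kappa_N)$ is
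\[s_\kappa(z_1,\ldots,z_N)=\frac{\det_{1\le i,j\le N}\bigl(z_i^{\kappa_j+N-j}\bigr)}{\Delta(z_1,\ldots,z_N)},
\qquad\text{where}\quad\Delta(z_1,\ldots,z_N)=\prod_{1\le i<j\le N}(z_i-z_j).\]
If each of $\mu=(\mu_1,\ldots,\mu_p)$ and $\nu=(\nu_1,\ldots,\nu_n)$ is a partition or half-partition, then the \emph{even} and \emph{odd orthogonal characters} are
\begin{align}
\label{oedef}\oev_\mu(x_1,\ldots,x_p)&=\frac{\det_{1\le i,j\le p}\bigl(x_i^{a_j}+\x_i^{a_j}\bigr)}{(1+\delta_{\mu_p,0})\,V_p},
&a_j&=\mu_j+p-j,\\
\label{oodef}\soo_\nu(x_1,\ldots,x_n)&=\frac{\det_{1\le i,j\le n}\bigl(x_i^{b_j}-\x_i^{b_j}\bigr)}{V_n\prod_{i=1}^n\bigl(x_i^\half-\x_i^\half\bigr)},
&b_j&=\nu_j+n-j+\tfrac12.
\end{align}

Since Schur polynomials are symmetric, we may list their variables in the nested order
\[w=(w_1,\ldots,w_N)=(x_1,\ldots,x_p,\x_n,\ldots,\x_1).\]
For any $e_1,\ldots,e_N\in\frac12\mathbb{Z}$, define the bialternant
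\[S(e_1,\ldots,e_N)=\frac{\det_{1\le i,j\le N}\bigl(w_i^{e_j}\bigr)}{\Delta(w)}.\]
It is alternating in $e_1,\ldots,e_N$, and has two further elementary properties.
\begin{itemize}
\item As $w_1\cdots w_N=1$, multiplying each row~$i$ by $w_i^{-c}$ leaves the determinant unchanged. So, for any $c\in\frac12\mathbb{Z}$,
\begin{equation}\label{shift}
s_\kappa(w)=S(e_1,\ldots,e_N),\qquad\text{where}\quad e_j=\kappa_j+N-j-c.
\end{equation}
\item As $w_{N+1-i}=\bar{w}_i$, reversing the order of both the rows and the columns gives
\begin{equation}\label{rotate}
S(e_1,\ldots,e_N)=S(-e_N,\ldots,-e_1).
\end{equation}
\end{itemize}

\section{Main results}\label{results}
\subsection{The factorization theorems}
The next three theorems are Theorems~1--3 of~\cite{AB}. Write $X=(x_1,\ldots,x_n)$ and $\X=(\x_1,\ldots,\x_n)$. We call $(\lambda,k)$ \emph{admissible} if $\lambda$ is a partition or half-partition, and $k$ exceeds the first entry of $\lambda$ by a nonnegative integer.

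\begin{theorem}\label{thm1}
If $\lambda=(\lambda_1,\ldots,\lambda_n)$ and $(\lambda,k)$ is admissible, then
\begin{equation}\label{fact1}
P\,s_{(k+\lambda_1,\ldots,k+\lambda_n,k-\lambda_n,\ldots,k-\lambda_1)}(X,\X)
=\soo_{(\lambda_1,\ldots,\lambda_n)}(X)\;\oev_{(\lambda_1+\half,\ldots,\lambda_n+\half)}(X).
\end{equation}
\end{theorem}

\begin{theorem}\label{thm2}
If $\lambda=(\lambda_0,\ldots,\lambda_n)$, and $(\lambda,k_1)$ and $(\lambda,k_2)$ are admissible, then
\begin{multline}\label{fact2}
P\,\bigl(s_{(k_1+\lambda_1,\ldots,k_1+\lambda_n,k_1-\lambda_{n-1},\ldots,k_1-\lambda_0)}(X,\X)
+s_{(k_2+\lambda_1,\ldots,k_2+\lambda_{n-1},k_2-\lambda_n,\ldots,k_2-\lambda_0)}(X,\X)\bigr)\\
=(1+\delta_{\lambda_n,0})\,\soo_{(\lambda_0+\half,\ldots,\lambda_{n-1}+\half)}(X)\;\oev_{(\lambda_1,\ldots,\lambda_n)}(X).
\end{multline}
\end{theorem}

\begin{theorem}\label{thm3}
If $\lambda=(\lambda_0,\ldots,\lambda_n)$ and $(\lambda,k)$ is admissible, then
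\begin{equation}\label{fact3}
2P\,s_{(k+\lambda_1,\ldots,k+\lambda_n,k-\lambda_n,\ldots,k-\lambda_0)}(X,\X,1)
=\soo_{(\lambda_1,\ldots,\lambda_n)}(X)\;\oev_{(\lambda_0+\half,\ldots,\lambda_n+\half)}(X,1)
\end{equation}
and, for either choice of sign,
\begin{multline}\label{fact4}
2P\,s_{(k+\lambda_0,\ldots,k+\lambda_{n-1},k\pm\lambda_n,k-\lambda_{n-1},\ldots,k-\lambda_0)}(X,\X,1)\\
=(1+\delta_{\lambda_n,0})\,\soo_{(\lambda_0+\half,\ldots,\lambda_{n-1}+\half)}(X)\;\oev_{(\lambda_0,\ldots,\lambda_n)}(X,1).
\end{multline}
\end{theorem}

\subsection{The product formula}
All of these identities will be read off from the following one.

\begin{theorem}\label{thm4}
Let each of $\mu=(\mu_1,\ldots,\mu_p)$ and $\nu=(\nu_1,\ldots,\nu_n)$ be a partition or half-partition, with exponents $a_j$ and $b_j$ as in~\eqref{oedef} and~\eqref{oodef}. Then
\begin{equation}\label{prod}
P\sum_{\varepsilon\in\{\pm1\}^p}S(\varepsilon_1a_1,\ldots,\varepsilon_pa_p,-b_n,\ldots,-b_1)
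=(1+\delta_{\mu_p,0})\,\soo_\nu(x_1,\ldots,x_n)\;\oev_\mu(x_1,\ldots,x_p).
\end{equation}
\end{theorem}

Two remarks may help to explain this formula.
\begin{itemize}
\item For $n=p=1$, it amounts to $\sin(\beta+\alpha)+\sin(\beta-\alpha)=2\sin\beta\cos\alpha$.
\item If $a_j$ occurs among $b_1,\ldots,b_n$, then each term with $\varepsilon_j=-1$ has two equal columns and vanishes. Thus, \emph{only the $a_j$ which do not occur among $b_1,\ldots,b_n$ can change sign}.
\end{itemize}

\section{Proofs}\label{proofs}
\begin{proof}[Proof of Theorem~\ref{thm4}]
By linearity in each of the first $p$ columns, the sum in~\eqref{prod} is $\det M/\Delta(w)$, where $M$ has the row
\[\bigl(z^{a_1}+\z^{a_1},\ \ldots,\ z^{a_p}+\z^{a_p},\ \z^{b_n},\ \ldots,\ \z^{b_1}\bigr)\]
for each entry $z$ of $w$. Subtract the row of $x_i$ from the row of $\x_i$, for $i=1,\ldots,n$. The last $n$ rows become
\[\bigl(0,\ \ldots,\ 0,\ x_i^{b_n}-\x_i^{b_n},\ \ldots,\ x_i^{b_1}-\x_i^{b_1}\bigr),\qquad i=n,\ldots,1,\]
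so the matrix is now block triangular. The rows and the columns of its lower diagonal block are both in reverse order, so no sign arises, and
\begin{equation}\label{num}
\det M=\det_{1\le i,j\le p}\bigl(x_i^{a_j}+\x_i^{a_j}\bigr)\,\det_{1\le i,j\le n}\bigl(x_i^{b_j}-\x_i^{b_j}\bigr).
\end{equation}

Next, $\Delta(w)$ is the product over $i=1,\ldots,n$ of $x_i-\x_i$ and the factors
\[(x_i-z)(z-\x_i)=z\,(y_i-z-\z),\]
where $z$ runs over the entries of $w$ strictly between $x_i$ and $\x_i$. These entries are $x_{i+1},\ldots,x_p$ and $\x_n,\ldots,\x_{i+1}$, and their product is~$1$. Hence
\begin{equation}\label{den}
\Delta(w)=V_p\,V_n\prod_{i=1}^n(x_i-\x_i)=P\,V_p\,V_n\prod_{i=1}^n\bigl(x_i^\half-\x_i^\half\bigr).
\end{equation}
Dividing~\eqref{num} by~\eqref{den}, and comparing with~\eqref{oedef} and~\eqref{oodef}, gives~\eqref{prod}.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm1}--\ref{thm3}]
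Each of~\eqref{fact1}--\eqref{fact4} has the same right-hand side as an instance of~\eqref{prod}. (In~\eqref{fact1} and~\eqref{fact3}, the Kronecker delta is~$0$, as $\mu_p=\lambda_n+\frac12$.) Put $\ell_j=\lambda_j+n-j$ and $m_j=\ell_j+\frac12$. The table lists the exponents $a$ and $b$ of each instance. It also lists the exponents $e$ which~\eqref{shift}, with the indicated~$c$, assigns to the Schur polynomials on the left-hand side.
\begin{center}\small
$\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|l|l|l|l}
&p&a&b&c&e\\\hline
\eqref{fact1}&n&m_1,\ldots,m_n&m_1,\ldots,m_n&k+n-\frac12&m_1,\ldots,m_n,-m_n,\ldots,-m_1\\
\eqref{fact2}&n&\ell_1,\ldots,\ell_n&\ell_0,\ldots,\ell_{n-1}&k_i+n&\ell_1,\ldots,\ell_{n-1},\pm\ell_n,-\ell_{n-1},\ldots,-\ell_0\\
\eqref{fact3}&n+1&m_0,\ldots,m_n&m_1,\ldots,m_n&k+n+\frac12&m_1,\ldots,m_n,-m_n,\ldots,-m_0\\
\eqref{fact4}&n+1&\ell_0,\ldots,\ell_n&\ell_0,\ldots,\ell_{n-1}&k+n&\ell_0,\ldots,\ell_{n-1},\pm\ell_n,-\ell_{n-1},\ldots,-\ell_0
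\end{array}$
\end{center}
In the second row, $+$ belongs to the first Schur polynomial ($i=1$) and $-$ to the second ($i=2$).

Now discard the terms of~\eqref{prod} with a repeated column. For~\eqref{fact1}, no exponent can change sign, and the one remaining term is $S(e)$. For~\eqref{fact2} and~\eqref{fact4}, only $\ell_n$ can change sign, and the two remaining terms are the two listed. For~\eqref{fact4}, these two terms are equal, by~\eqref{rotate}. For~\eqref{fact3}, only $m_0$ can change sign, which leaves
\[S(m_0,m_1,\ldots,m_n,-m_n,\ldots,-m_1)+S(-m_0,m_1,\ldots,m_n,-m_n,\ldots,-m_1).\]
Both terms equal $S(e)$, the first by~\eqref{rotate}, and the second by moving its first column past the other~$2n$. In every case, the left-hand side of~\eqref{prod} is therefore that of the required identity.
\end{proof}

\section{Applications}\label{applications}
The consequences of Theorems~\ref{thm1}--\ref{thm3} for plane partitions and alternating sign matrices can be found in~\cite[Sec.~5]{AB}. Here we record a consequence of Theorem~\ref{thm4} which we have not seen in the literature. In the last two rows of the table, $b$ is obtained from $a$ by deleting its first or its last entry. Any other entry can be deleted instead.

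\begin{corollary}\label{cor}
Let $\lambda=(\lambda_0,\ldots,\lambda_n)$, let $(\lambda,k)$ be admissible, and let $0\le r\le n$. If $r<n$, assume that $\lambda_n>0$. Then
\begin{multline}\label{fact5}
2P\,s_{(k+\lambda_0,\ldots,k+\lambda_{r-1},k+\lambda_{r+1}-1,\ldots,k+\lambda_n-1,k-\lambda_n,\ldots,k-\lambda_0)}(X,\X,1)\\
=(1+\delta_{\lambda_n,0})\,\soo_{(\lambda_0+\half,\ldots,\lambda_{r-1}+\half,\lambda_{r+1}-\half,\ldots,\lambda_n-\half)}(X)\;\oev_{(\lambda_0,\ldots,\lambda_n)}(X,1).
\end{multline}
\end{corollary}

\begin{proof}
The right-hand side is that of~\eqref{prod} with $p=n+1$, $a=(\ell_0,\ldots,\ell_n)$, and $b$ equal to $a$ with $\ell_r$ deleted. By~\eqref{shift} with $c=k+n$, the Schur polynomial is $S(e)$ for
\[e=(\ell_0,\ldots,\ell_{r-1},\ell_{r+1},\ldots,\ell_n,-\ell_n,\ldots,-\ell_0).\]
Only $\ell_r$ can change sign in~\eqref{prod}. The term in which it keeps its sign equals $S(e)$ by~\eqref{rotate}. The other term becomes $S(e)$ when the column with exponent $-\ell_r$ is moved past the next $2(n-r)$ columns.
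\end{proof}

The case $r=n$ is the $-$ case of~\eqref{fact4}, and the case $r=0$ becomes~\eqref{fact3} when $k$ and all entries of $\lambda$ are increased by~$\frac12$. The intermediate values of $r$ reach further shapes. For example, taking $n=2$, $r=k=1$ and $\lambda=(1,1,1)$ gives
\[2P\,s_{(2,1,0,0,0)}(x_1,x_2,\x_1,\x_2,1)=\soo_{(3/2,1/2)}(x_1,x_2)\;\oev_{(1,1,1)}(x_1,x_2,1),\]
in which the partition $(2,1,0,0,0)$ has neither of the forms in Theorem~\ref{thm3}. At $x_1=x_2=1$, this reads $2\cdot4\cdot40=16\cdot20$.

\end{document}
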